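\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\forr}{\operatorname{forr}}
\newcommand{\FORR}{\mathrm{FORR}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{aside}{\begin{quote}\small}{\end{quote}}

\title{\sc Bound entanglement in communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bipartite quantum states can take the place of qubit messages in communication complexity. Two parties exchange classical bits, in any number of rounds, and share unlimited copies of a state. If the state is distillable, they can imitate every quantum protocol with constant overhead. We prove that for every other state the overhead is exponential: the Forrelation problem, which $O(\log N)$ qubits solve, requires $\Omega(N^{1/4})$ bits. Likewise, set disjointness costs $\Theta(\sqrt n)$ bits with a distillable state and $\Theta(n)$ bits with any other. The lower bounds do not depend on the dimension and cover bound entanglement with positive or negative partial transpose. The same dichotomy holds for noisy quantum channels. The main tool is a level-two Fourier inequality for the cone of one-copy undistillable operators.
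\end{abstract}

\tableofcontents

\section{Introduction}

Shared entanglement can greatly reduce the communication needed to compute a function of distributed inputs \cite{CB,BCMW}. The saving is quadratic for set disjointness \cite{BCW,AA} and exponential for suitable promise problems \cite{Raz,GRT}. These protocols teleport qubits, and so consume maximally entangled pairs. A distillable mixed state does equally well. A \emph{bound entangled} state \cite{HHH98} yields no such pairs, but this does not exclude that it achieves the same savings by other means.

There are reasons to take this possibility seriously. Bound entangled states can provide secret key \cite{HHHO} and violate Bell inequalities \cite{VB}, and Bell violations improve the success probability in certain communication tasks \cite{BZPZ,EB}. Moreover, shared states are free of charge in communication complexity, so that a small effect might be amplified by arbitrarily many copies.

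This paper answers the question of \emph{which states can replace quantum communication}: exactly the distillable ones can, even if any subexponential overhead is tolerated. Write $R^\rho(f)$ for the number of classical bits needed to compute $f$ with bounded error, given unlimited copies of $\rho$ and unlimited interaction. The results are the following.
\begin{itemize}
\item{\bf The exponential speedup.} For the Forrelation problem on $2N$ bits per party,
\[
R^\rho(\FORR_N)=\begin{cases}O(\log N)&\text{if $\rho$ is distillable,}\\ \Omega(N^{1/4})&\text{otherwise.}\end{cases}
\]
The constant in the lower bound is absolute (Theorem \ref{thm:main}).
\item{\bf The quadratic speedup.} Disjointness on $n$ elements has $R^\rho(\DISJ_n)=\Theta(\sqrt n)$ if $\rho$ is distillable, and $R^\rho(\DISJ_n)\ge n/450$ otherwise (Corollary \ref{cor:disj} and Theorem \ref{thm:main}).
\item{\bf A Fourier inequality.} Suppose that two local tests, indexed by sign vectors, jointly accept an undistillable state with average probability $p$. Then their diagonal Fourier coefficients of degree two have total modulus $O(p\ln^2(2/p))$, just as for shared randomness (Theorem \ref{thm:level}).
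\item{\bf Noisy channels and few ebits.} A quantum channel supports these speedups if and only if its Choi state is distillable (Corollary \ref{cor:channel}). An efficient protocol for Forrelation needs $\Omega(\log N)$ ebits, however many copies of a bound entangled state are added (Corollary \ref{cor:ebits}).
\end{itemize}

The closest earlier result on the entanglement side is due to Masanes \cite{Mas}: a state is distillable if and only if some tensor power violates the CHSH inequality after local filtering. Recently it was shown that all distillable states are many-copy nonlocal without filtering \cite{Multi1,Multi2}. On the complexity side, Girish, Raz and Tal \cite{GRT} proved the level-two bound, and the Forrelation bound up to logarithms, for parties without entanglement. Arunachalam and Girish \cite{AG} allowed shared entanglement, with a loss exponential in the number of shared qubits. Our bounds have no such loss. We know of no earlier asymptotic lower bound for unlimited bound entanglement that exceeds the bounds valid for arbitrary entanglement. The proofs do not assume a positive partial transpose (PPT), which matters since bound entanglement beyond PPT is now known to exist \cite{Faisal}.

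Section \ref{sec:basic} introduces the cone of undistillable operators and the communication model. Section \ref{sec:roots} uses entropy to choose slowly varying square roots of local effects. These are applied to disjointness in Section \ref{sec:disj} and to the Fourier inequality in Section \ref{sec:level}. Section \ref{sec:main} derives the dichotomy, and Section \ref{sec:concl} describes what remains open. The appendices contain two arguments of a known type, in the form in which we need them.

\section{Basic concepts}\label{sec:basic}

All Hilbert spaces are finite-dimensional. An \emph{effect} is an operator $0\le\alpha\le\1$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Identity factors in tensor products are often omitted, and $0\ln(1/0):=0$.

For a scalar- or operator-valued function $F$ on $\{\pm1\}^n$ and $S\subseteq[n]$, let $\hat F(S):=\E_x[F(x)\prod_{i\in S}x_i]$, with $x$ uniform. We abbreviate $\hat F_{ij}:=\hat F(\{i,j\})$, and sums over $i\ne j$ run over ordered pairs. The \emph{noise operator} $T_s$, $s\ge0$, multiplies $\hat F(S)$ by $e^{-s|S|}$. Equivalently, $T_sF(x)=\E_\xi F(x\xi)$, where the signs $\xi_i$ are independent with mean $e^{-s}$ and sign vectors are multiplied entrywise.

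\begin{definition}[Undistillable cone]
The cone $\cU$ consists of the operators $\omega\ge0$ on a bipartite space $\mathcal H_A\otimes\mathcal H_B$ for which $(P\otimes Q)\omega(P\otimes Q)^*$ is PPT for all linear maps $P:\mathcal H_A\to\C^2$ and $Q:\mathcal H_B\to\C^2$.
\end{definition}

By \cite{HHH98}, a state $\rho$ is undistillable if and only if $\rho^{\otimes m}\in\cU$ for all $m$. The cone contains all PPT states, and it is stable under tensoring with a separable state. We use membership in $\cU$ only through the next lemma, which has the form of the Hillery--Zubairy separability condition \cite{HZ}.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Let $\varphi\in\mathcal H_A\otimes\mathcal H_B\otimes\mathcal H_E$ be a purification of $\omega\in\cU$. For all linear maps $K_0,K_1:\mathcal H_A\to\mathcal H_{A'}$ and $L_0,L_1:\mathcal H_B\to\mathcal H_{B'}$,
\begin{equation}\label{eq:exchange}
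\big|\langle(K_0\otimes L_0)\varphi,(K_1\otimes L_1)\varphi\rangle\big|\le\|(K_0\otimes L_1)\varphi\|\,\|(K_1\otimes L_0)\varphi\|.
\end{equation}
The same holds with $\varphi$ replaced by any vector of the form $(V_A\otimes V_B)\varphi$.
\end{lemma}
\begin{proof}
Let $|k\rangle$ and $|l\rangle$ run over orthonormal bases of $\mathcal H_{A'}$ and $\mathcal H_{B'}$. Put $P_k:=\sum_a|a\rangle\langle k|K_a$ and $Q_l:=\sum_b|b\rangle\langle l|L_b$. The two-qubit operator $\gamma:=\sum_{k,l}(P_k\otimes Q_l)\omega(P_k\otimes Q_l)^*$ is PPT and has entries
\[
\langle ab|\gamma|a'b'\rangle=\langle(K_{a'}\otimes L_{b'})\varphi,(K_a\otimes L_b)\varphi\rangle .
\]
The principal minor of its partial transpose on $|01\rangle,|10\rangle$ is non-negative, which is (\ref{eq:exchange}). For the last claim use $K_aV_A$ and $L_bV_B$.
\end{proof}

We turn to the communication model. Alice receives $x$ and Bob receives $y$. They share randomness and any finite number of copies of $\rho$, perform arbitrary local quantum operations, and exchange at most $c$ classical bits. The output is a function of the transcript. For a partial Boolean function $f$, let $R^\rho(f)$ be the least $c$ for which the error is at most $1/4$ on every input in the domain of $f$. Let $Q(f)$ be the corresponding number of qubits, for quantum messages without prior entanglement.

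Our lower bounds hold in a wider model.

\begin{definition}[$\cU$-protocol]\label{def:protocol}
A \emph{$\cU$-protocol of cost $c$} consists of a state $\omega\in\cU$, a number $Z\ge1$, a set of $M$ transcripts $\tau$ with $ZM\le2^c$, an output bit for each transcript, and effects $\alpha_\tau(x),\beta_\tau(y)$, such that
\begin{equation}\label{eq:protocol}
\Pr[\tau|x,y]:=Z\,\tr\big[\omega\,(\alpha_\tau(x)\otimes\beta_\tau(y))\big]
\end{equation}
sums to one over $\tau$ for all $x,y$. Probabilistic mixtures of such objects are also called $\cU$-protocols of cost $c$.
\end{definition}

Once the shared randomness and the transcript are fixed, each party applies a composition of trace-non-increasing completely positive maps. The adjoint of this composition sends $\1$ to an effect. Hence a $c$-bit protocol assisted by an undistillable $\rho$ is a $\cU$-protocol of cost $c$, with $Z=1$ and $\omega=\rho^{\otimes m}$. Values $Z>1$ will be used for channels.

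\begin{aside}
{\bf The two problems.} In $\DISJ_n$ the inputs are subsets $x,y\subseteq[n]$, and the task is to decide whether they are disjoint.

For $N$ a power of two, let $H$ be the symmetric orthogonal Hadamard matrix, with entries $\pm N^{-1/2}$. For $z=(z',z'')\in\{\pm1\}^{2N}$ put $\forr(z):=\langle z',Hz''\rangle/N\in[-1,1]$. In $\FORR_N$ the inputs are $x,y\in\{\pm1\}^{2N}$. The output must be $1$ if $\forr(xy)\ge1/32$ and $0$ if $\forr(xy)\le1/64$. This is a constant-gap version of the problem in \cite{GRT}, which is based on \cite{Aar}.

One has $Q(\FORR_N)=O(\log N)$. Alice sends $(2N)^{-1/2}\sum_kx_k|k\rangle$. Bob multiplies $|k\rangle$ by $y_k$ and measures the $\pm1$-valued observable $\left(\begin{smallmatrix}0&H\\H&0\end{smallmatrix}\right)$. Its mean is $\forr(xy)$, so a constant number of repetitions suffices.
\end{aside}

\section{Entropy and aligned square roots}\label{sec:roots}

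The exchange inequality concerns vectors, whereas a protocol specifies only effects. We are free to factorize an effect as $\alpha=A^*A$ in any way, and we want $A$ to depend weakly on the input.

Fix a state $\omega$ with purification $\varphi$. For an effect $\beta$ of Bob let $\varsigma_\beta:=\tr_B[\omega(\1\otimes\beta)]$. This operator is positive with trace at most one, and
\begin{equation}\label{eq:norm}
\|(K\otimes B)\varphi\|=\|K\sqrt{\varsigma_\beta}\|_2\qquad\text{whenever }B^*B=\beta .
\end{equation}
Given $\alpha,\varsigma\ge0$, write $\sqrt\alpha\sqrt\varsigma=U(\sqrt\varsigma\,\alpha\sqrt\varsigma)^{1/2}$ with $U$ unitary, and put $A:=U^*\sqrt\alpha$. Then
\begin{equation}\label{eq:aligned}
A^*A=\alpha,\qquad A\sqrt\varsigma=(\sqrt\varsigma\,\alpha\sqrt\varsigma)^{1/2}.
\end{equation}
For $\varsigma=\varsigma_\beta$ we call $A$ a root of $\alpha$ \emph{aligned with $\beta$}. Aligned roots of Bob's effects are defined symmetrically.

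The next lemma bounds the variation of aligned roots. Part (a) is a form of the average encoding argument in quantum communication complexity \cite{JRS}. The principle behind (b), that a small entropy deficit leads to square roots of low degree, appears in a different form in \cite{LRS}.

\begin{lemma}[Variation vs.\ acceptance probability]\label{lem:entropy}
Let $\varsigma\ge0$ with $\tr\varsigma\le1$, and let $\alpha$ be an effect-valued function on $\{\pm1\}^n$. Put $\sigma(x):=\sqrt\varsigma\,\alpha(x)\sqrt\varsigma$ and $p:=\E\tr\sigma(x)$.
\begin{itemize}
\item[(a)] The averages $\sigma_{i,\pm}:=\E[\sigma(x)|x_i=\pm1]$ satisfy $\sum_i\|\sqrt{\sigma_{i,+}}-\sqrt{\sigma_{i,-}}\|_2^2\le4p\ln(1/p)$.
\item[(b)] The function $F:=(T_{1/4}\sigma)^{1/2}$ satisfies $\sum_S|S|\,\|\hat F(S)\|_2^2\le p\ln(1/p)$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume $p>0$. Let $D(a\|b):=\tr[a(\ln a-\ln b)-a+b]$, which is jointly convex, and let $J(a,b):=D(a\|b)+D(b\|a)$. We have
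\begin{equation}\label{eq:klein}
D(a\|b)\ge\|\sqrt a-\sqrt b\|_2^2,\qquad J(a,b)=\tr[(a-b)(\ln a-\ln b)]\ge4\|\sqrt a-\sqrt b\|_2^2 .
\end{equation}
Both inequalities are elementary for scalars. They pass to matrices since $\tr[f(a)g(b)]=\sum_{k,l}f(a_k)g(b_l)|\langle e_k,e'_l\rangle|^2$ in eigenbases of $a$ and $b$.

Put $\bar\sigma:=\E\sigma$ and $\Ent(\sigma):=\E D(\sigma(x)\|\bar\sigma)$. Since $\sigma(x)\le\varsigma$, operator monotonicity of the logarithm gives $\tr[\sigma(x)\ln\sigma(x)]\le\tr[\sigma(x)\ln\varsigma]$. Together with $D(\bar\sigma\|p\varsigma)\ge0$ and $\tr\varsigma\le1$, this yields
\begin{equation}\label{eq:ent}
\Ent(\sigma)\le\tr[\bar\sigma(\ln\varsigma-\ln\bar\sigma)]\le p\ln(1/p).
\end{equation}

(a) Consider the classical-quantum state $\E_x[|x\rangle\langle x|\otimes\sigma(x)]/p$ on $X_1\cdots X_nR$. Its conditional entropy $S(X_1\cdots X_n|R)$ equals $n\ln2-\Ent(\sigma)/p$. By strong subadditivity it is at most $\sum_iS(X_i|R)$. Therefore
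\[
\Ent(\sigma)\ge\frac12\sum_{i,\pm}D(\sigma_{i,\pm}\|\bar\sigma)\ge\frac14\sum_i\|\sqrt{\sigma_{i,+}}-\sqrt{\sigma_{i,-}}\|_2^2 ,
\]
where the second step uses (\ref{eq:klein}) and the triangle inequality.

(b) Restrict to the support of $\bar\sigma$, on which $\sigma_s:=T_s\sigma$ is positive definite for $s>0$. Let $x^i$ be $x$ with coordinate $i$ flipped. From $\partial_s\sigma_s(x)=-\frac12\sum_i(\sigma_s(x)-\sigma_s(x^i))$ and $\E\sigma_s=\bar\sigma$ we get
\[
I(s):=-\frac{d}{ds}\Ent(\sigma_s)=\frac14\sum_i\E\,J\big(\sigma_s(x),\sigma_s(x^i)\big).
\]
Since $\sigma_{s+u}(x)=\E_\xi\sigma_s(x\xi)$ and $J$ is jointly convex, $I$ is non-increasing. Hence $sI(s)\le\Ent(\sigma)$. At $s=1/4$, Parseval's identity and (\ref{eq:klein}) give
\[
\sum_S|S|\,\|\hat F(S)\|_2^2=\frac14\sum_i\E\|F(x)-F(x^i)\|_2^2\le\frac14I(1/4)\le\Ent(\sigma).
\]
Both parts now follow from (\ref{eq:ent}).
\end{proof}

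\section{Set disjointness}\label{sec:disj}

We first extend the corruption bound for disjointness \cite{Razb92} from rectangles to local tests on a state in $\cU$. The conditioning on a random partition is taken from \cite{BJKS}. The classical cut-and-paste property used there is replaced by Lemma \ref{lem:exchange}.

Assign each element of $[n]$ independently and uniformly to Alice or to Bob. Let $x$ be a uniform subset of Alice's elements and $y$ a uniform subset of Bob's. This defines a distribution $\mu_0$ on disjoint pairs. To obtain the distribution $\mu_1$ on intersecting pairs, add an independent uniform element $i\in[n]$ to both sets.

\begin{proposition}[Corruption bound]\label{prop:corruption}
Let $\omega\in\cU$ be a state, let $\alpha(x),\beta(y)$ be effects, and put $h(x,y):=\tr[\omega(\alpha(x)\otimes\beta(y))]$ and $p:=\E_{\mu_0}h$. Then
\[
\E_{\mu_1}h\ \ge\ \frac p2-\frac{80}n\,p\ln\frac1p .
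\]
\end{proposition}
\begin{proof}
Fix $i$ and the assignment of all other elements. Let $\alpha_0$ and $\alpha_1$ be the averages of $\alpha(x)$ and of $\alpha(x\cup\{i\})$, where $x$ is a uniform subset of Alice's elements other than $i$. Define $\beta_0,\beta_1$ likewise. Let $A_0,A_1$ be roots of $\alpha_0,\alpha_1$ aligned with $\beta_0$, and let $B_0,B_1$ be roots of $\beta_0,\beta_1$ aligned with $\alpha_0$. Put
\[
\psi_{ab}:=(A_a\otimes B_b)\varphi,\quad p_{ab}:=\|\psi_{ab}\|^2,\quad
\delta_A:=\|\psi_{00}-\psi_{10}\|^2,\quad\delta_B:=\|\psi_{00}-\psi_{01}\|^2,
\]
as well as $\delta:=\delta_A+\delta_B$ and $q:=(2p_{00}+p_{01}+p_{10})/4$. Averaging over $i$ and the assignment, we have $\E q=p$ and $\E p_{11}=\E_{\mu_1}h$.

Lemma \ref{lem:exchange} gives $|\langle\psi_{01},\psi_{10}\rangle|\le\sqrt{p_{00}p_{11}}$. Thus
\[
p_{00}+p_{11}\ge2\operatorname{Re}\langle\psi_{01},\psi_{10}\rangle=p_{01}+p_{10}-\|\psi_{01}-\psi_{10}\|^2\ge p_{01}+p_{10}-2\delta .
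\]
Moreover, $p_{00}\le(\sqrt{p_{10}}+\sqrt{\delta_A})^2\le\frac43p_{10}+4\delta_A$, and similarly for Bob. Hence $p_{01}+p_{10}\ge\frac32p_{00}-3\delta$, and
\begin{equation}\label{eq:and}
p_{11}-\frac q2\ \ge\ \frac78(p_{01}+p_{10})-\frac54p_{00}-2\delta\ \ge\ -5\delta .
\end{equation}

It remains to bound $\E\delta$. Fix an assignment $\pi$ of all elements, and let $p_\pi$ be the $\mu_0$-mean of $h$ given $\pi$. For every $i$ assigned to Alice, the effect $\beta_0$ is the same, namely Bob's average effect given $\pi$. By (\ref{eq:norm}), (\ref{eq:aligned}) and Lemma \ref{lem:entropy}(a), the sum of $\delta_A$ over these $i$ is at most $4p_\pi\ln(1/p_\pi)$. The quantity $\delta_A$ does not depend on the assignment of $i$ itself, which goes to Alice with probability $1/2$. By concavity,
\[
\E\delta_A\le\frac8n\,\E_\pi\big[p_\pi\ln(1/p_\pi)\big]\le\frac8n\,p\ln(1/p).
\]
The same holds for $\delta_B$. Averaging (\ref{eq:and}) completes the proof.
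\end{proof}

\begin{corollary}[Linear cost of disjointness]\label{cor:disj}
A $\cU$-protocol for $\DISJ_n$ with error at most $1/4$ has cost $c\ge n/450$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:corruption} to each transcript, with mean $p_\tau$. Since $Z\sum_\tau p_\tau=1$, concavity gives $Z\sum_\tau p_\tau\ln(1/p_\tau)\le\ln(ZM)\le c\ln2$. Let $P_0,P_1$ be the probabilities of the output `disjoint' under $\mu_0,\mu_1$. Summing over the transcripts with this output, we get $P_1\ge P_0/2-80c\ln2/n$. This inequality persists under mixtures. Inserting $P_0\ge3/4$ and $P_1\le1/4$ gives $c\ge n/(640\ln2)$.
\end{proof}

\section{The level-two inequality}\label{sec:level}

For an exponential lower bound we must control all pairs of coordinates at once. We begin with an estimate for sums of products of local operators.

Call a finite family of operators $(k_i)$ a \emph{column} if $\sum_ik_i^*k_i\le\1$. Call an array $(G_{ij})$ \emph{split} if $G_{ij}=k_i^*k_j'$ for two columns $(k_i)$ and $(k_j')$. An array $(G_{ij})$ is \emph{elementary} if it, or the array $(G_{ij}^*)$, is split or is a column indexed by the pairs $(i,j)$.

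\begin{lemma}[Pairing of elementary arrays]\label{lem:pairing}
Let $\Psi$ be a vector that satisfies (\ref{eq:exchange}) for all local maps. If $(G_{ij})$ and $(G'_{ij})$ are elementary arrays on Alice's and Bob's side, respectively, then
\[
\sum_{i,j}\big|\langle\Psi,(G_{ij}\otimes G'_{ij})\Psi\rangle\big|\le\|\Psi\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\|\Psi\|=1$ and denote the summands by $t_{ij}$. They do not change if we take adjoints of both arrays, and the statement is symmetric in the two parties. This leaves six cases. We use repeatedly that a tensor product of columns is a column.

\emph{Both arrays are of column type.} Let $(G_{ij})$ and $(L_{ij})$ be columns, and let $G'_{ij}=L_{ij}^*$ or $G'_{ij}=L_{ij}$. Then $t_{ij}\le\|G_{ij}\Psi\|\,\|L_{ij}\Psi\|$, by Cauchy--Schwarz in the first case and by (\ref{eq:exchange}) in the second. The sum is at most one by Cauchy--Schwarz over $(i,j)$.

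\emph{Both arrays are of split type.} Let $G_{ij}=k_i^*k'_j$, and let $G'_{ij}=(l_i^*l'_j)^*$ or $G'_{ij}=l_i^*l'_j$. Then
\[
t_{ij}\le\|(k_i\otimes l'_j)\Psi\|\,\|(k'_j\otimes l_i)\Psi\|,
\]
again by Cauchy--Schwarz in the first case and by (\ref{eq:exchange}) in the second. We conclude as before.

\emph{The types differ.} Let $(G_{ij})$ be a column and $G'_{ij}=l_i^*l'_j$. For suitable phases $w_{ij}$,
\[
\sum_jt_{ij}=\langle l_i\Psi,\xi_i\rangle,\qquad\xi_i:=\sum_jw_{ij}(G_{ij}\otimes l'_j)\Psi .
\]
Expand $\|\xi_i\|^2$ and apply (\ref{eq:exchange}) to every term:
\[
\|\xi_i\|^2\le\sum_{j,m}\|(G_{ij}\otimes l'_m)\Psi\|\,\|(G_{im}\otimes l'_j)\Psi\|
\le\sum_{j,m}\|(G_{ij}\otimes l'_m)\Psi\|^2\le\sum_j\|G_{ij}\Psi\|^2 .
\]
Thus $\sum_i\|\xi_i\|^2\le1$, and $\sum_{i,j}t_{ij}\le\sum_i\|l_i\Psi\|\,\|\xi_i\|\le1$. The last case, $G'_{ij}=(l_i^*l'_j)^*$, is the same with $i$ and $j$ interchanged.
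\end{proof}

For a state $\omega$ and operator-valued functions $\alpha,\beta$ on $\{\pm1\}^n$, define
\[
p(\alpha,\beta):=\tr[\omega(\E\alpha\otimes\E\beta)],\qquad
W(\alpha,\beta):=\sum_{i\ne j}\big|\tr[\omega(\hat\alpha_{ij}\otimes\hat\beta_{ij})]\big| .
\]
Let $\ell(p):=2+\ln(1/p)$ and $g(p):=p\,\ell(p)^2$, with $g(0):=0$. The function $g$ is increasing and concave on $[0,1]$.

\begin{theorem}[Level-two inequality]\label{thm:level}
For every state $\omega\in\cU$ and all effect-valued functions $\alpha,\beta$ on $\{\pm1\}^n$,
\begin{equation}\label{eq:level}
W(\alpha,\beta)\le C_0\,g\big(p(\alpha,\beta)\big),\qquad C_0:=2\cdot10^8 .
\end{equation}
\end{theorem}

The idea is to regard the Fourier degree of an aligned root as a particle number. Lemma \ref{lem:pairing} handles the part with few particles. The remainder is described by bounded effects with much smaller acceptance probability, and so it can be absorbed.

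\begin{proof}
Fix $\omega$, a purification $\varphi$, and $n$. Since $W\le n^2p$, there is a smallest finite $\Gamma$ such that $W\le\Gamma g(p)$ for all effect-valued pairs. Take such a pair with $p:=p(\alpha,\beta)>0$. Put $\epsilon:=10^{-3}$ and $K:=\ell(p)/\epsilon\ge2$.

\emph{Step 1: smoothing and choice of roots.} The functions $\tilde\alpha:=T_{1/4}\alpha$ and $\tilde\beta:=T_{1/4}\beta$ are effect-valued and have the same means as $\alpha$ and $\beta$. They satisfy
\begin{equation}\label{eq:smooth}
W(\alpha,\beta)=e\,W(\tilde\alpha,\tilde\beta).
\end{equation}
Let $A(x)$ be a root of $\tilde\alpha(x)$ aligned with $\E\beta$, and $B(y)$ a root of $\tilde\beta(y)$ aligned with $\E\alpha$. Give each party a register with orthonormal basis $|S\rangle$, $S\subseteq[n]$, and define
\[
V_A:=\sum_S|S\rangle\otimes\hat A(S),\qquad V_B:=\sum_S|S\rangle\otimes\hat B(S),\qquad\Psi:=(V_A\otimes V_B)\varphi .
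\]
By Parseval's identity, $V_A^*V_A=\E\alpha$ and $V_B^*V_B=\E\beta$, so $\|\Psi\|^2=p$. The vector $\Psi$ satisfies (\ref{eq:exchange}) by Lemma \ref{lem:exchange}. Let $\nn|S\rangle:=|S|\,|S\rangle$. Equations (\ref{eq:norm}), (\ref{eq:aligned}) and Lemma \ref{lem:entropy}(b) give
\begin{equation}\label{eq:number}
\langle\Psi,(\nn\otimes\1)\Psi\rangle=\sum_S|S|\,\|\hat A(S)\sqrt{\varsigma_{\E\beta}}\|_2^2\le p\ln(1/p),
\end{equation}
and the same bound holds for $\1\otimes\nn$.

Let $a_i|S\rangle:=|S\setminus\{i\}\rangle$ if $i\in S$ and $a_i|S\rangle:=0$ otherwise. For $i\ne j$ put
\[
X_{ij}:=(a_i+a_i^*)(a_j+a_j^*)=a_ia_j+(a_ia_j)^*+a_i^*a_j+(a_i^*a_j)^* .
\]
This operator represents multiplication by $x_ix_j$ in the Fourier basis. Hence $V_A^*X_{ij}V_A=\E[x_ix_jA(x)^*A(x)]$, and
\[
W(\tilde\alpha,\tilde\beta)=\sum_{i\ne j}\big|\langle\Psi,(X_{ij}\otimes X_{ij})\Psi\rangle\big| .
\]
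Let $r(k):=1-e^{-k/K}$, and write $X_{ij}=O_{ij}+X'_{ij}$ with $X'_{ij}:=r(\nn)X_{ij}r(\nn)$. Then
\begin{equation}\label{eq:split}
X_{ij}\otimes X_{ij}=O_{ij}\otimes O_{ij}+X'_{ij}\otimes X_{ij}+X_{ij}\otimes X'_{ij}-X'_{ij}\otimes X'_{ij}.
\end{equation}

\emph{Step 2: the part with few particles.} For $k\ge0$ put $u(k):=1-r(k)r(k+2)$ and $v(k):=1-r(k+1)^2$. These satisfy $0\le u(k)\le2e^{-k/K}$ and $0\le v(k)\le2e^{-(k+1)/K}$. As $a_i$ lowers $\nn$ by one, we have for $i\ne j$
\[
O_{ij}=P_{ij}+P_{ij}^*+c_i^*c_j+(c_i^*c_j)^*,\qquad P_{ij}:=u(\nn)a_ia_j,\quad c_i:=v(\nn)^{1/2}a_i .
\]
Set $P_{ii}:=0$. On the eigenspace $\nn=k$, the operator $\sum_{i,j}P_{ij}^*P_{ij}$ equals $k(k-1)u(k-2)^2$, or zero if $k<2$. The operator $\sum_ic_i^*c_i$ equals $kv(k-1)$, or zero if $k=0$. Since $ke^{-k/K}\le K/e$ and $K\ge2$,
\[
\sum_{i,j}P_{ij}^*P_{ij}\le(2K)^2\1,\qquad\sum_ic_i^*c_i\le K\1 .
\]
Off the diagonal, $(O_{ij})$ is therefore a combination of four elementary arrays whose coefficients sum to $6K$. Lemma \ref{lem:pairing} gives
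\begin{equation}\label{eq:low}
\sum_{i\ne j}\big|\langle\Psi,(O_{ij}\otimes O_{ij})\Psi\rangle\big|\le36K^2p=36\epsilon^{-2}g(p).
\end{equation}

\emph{Step 3: the remainder.} Replacing $V_A$ by $r(\nn)V_A$ amounts to replacing $A$ by $A':=A-T_{1/K}A$. The operators $A(x)$ are contractions and $T_{1/K}$ is an average. Hence $\alpha'(x):=A'(x)^*A'(x)$ lies between $0$ and $4\cdot\1$. Define $\beta'$ likewise. The last three terms of (\ref{eq:split}) contribute at most
\[
W(\alpha',\tilde\beta)+W(\tilde\alpha,\beta')+W(\alpha',\beta').
\]
Since $r(k)^2\le\min\{1,k/K\}$, inequality (\ref{eq:number}) shows that
\[
p(\alpha',\beta')\le p(\alpha',\tilde\beta)=\|(r(\nn)\otimes\1)\Psi\|^2\le\epsilon p,
\]
and similarly $p(\tilde\alpha,\beta')\le\epsilon p$. In each of the three pairs, divide both functions by $4$ and use the definition of $\Gamma$. Because $g$ is increasing and $\ell\ge2$, each of the three contributions is at most
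\begin{equation}\label{eq:high}
16\,\Gamma g(\epsilon p/16)\le\epsilon\Big(1+\frac12\ln\frac{16}\epsilon\Big)^2\Gamma g(p)\le0.035\,\Gamma g(p).
\end{equation}

Combining (\ref{eq:smooth}), (\ref{eq:low}) and (\ref{eq:high}), and taking the supremum over $\alpha$ and $\beta$, we find $\Gamma\le36e\cdot10^6+\Gamma/2$. As $\Gamma$ is finite, $\Gamma\le C_0$.
\end{proof}

\begin{aside}
{\bf Example.} The hypothesis $\omega\in\cU$ cannot be dropped. Take the standard maximally entangled state on $\C^n\otimes\C^n$ and $\alpha(x)=\beta(x)=xx^T/n$. Then $p=n^{-2}$ and $\hat\alpha_{ij}=(|i\rangle\langle j|+|j\rangle\langle i|)/n$, so that $W=2(n-1)p$. The right-hand side of (\ref{eq:level}) is only $O(p\ln^2n)$.
\end{aside}

For a real function $F$ on $\{\pm1\}^n$, let $L_2(F)$ be the maximum of $\sum_{i\ne j}|\hat F'_{ij}|$ over all functions $F'$ obtained from $F$ by fixing a possibly empty set of coordinates.

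\begin{corollary}[Fourier growth of protocols]\label{cor:growth}
For a $\cU$-protocol of cost $c$ with inputs in $\{\pm1\}^n$, the function $F(z):=\E_x\Pr[\text{\rm output }1|x,xz]$ satisfies $L_2(F)\le C_0(c+2)^2$.
\end{corollary}
\begin{proof}
By convexity we may disregard mixtures. The coefficient $\hat F_{ij}$ is the sum of $Z\tr[\omega((\hat\alpha_\tau)_{ij}\otimes(\hat\beta_\tau)_{ij})]$ over the transcripts with output $1$. The numbers $p_\tau:=p(\alpha_\tau,\beta_\tau)$ sum to $1/Z$. By Theorem \ref{thm:level} and concavity,
\[
\sum_{i\ne j}|\hat F_{ij}|\le C_0Z\sum_\tau g(p_\tau)\le C_0ZM\,g\Big(\frac1{ZM}\Big)\le C_0(c+2)^2 .
\]
Fixing the coordinates of $z$ in a set $J$ gives a mixture, over $x_J$, of protocols of the same cost in which $x_J$ and $y_J=x_Jz_J$ are fixed. So the bound holds for all restrictions.
\end{proof}

\section{The dichotomy for states and channels}\label{sec:main}

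The link between level-two weight and Forrelation is due to Raz and Tal \cite{RT}; see also \cite{CHLT,Wu}. We need the following constant-gap form, which is proved in Appendix \ref{app:forr}.

\begin{proposition}[Forrelation vs.\ level-two weight]\label{prop:forr}
Let $N\ge2^{21}$. Suppose that $F:\{\pm1\}^{2N}\to[0,1]$ satisfies $F(z)\ge255/256$ whenever $\forr(z)\ge1/32$, and $F(z)\le1/256$ whenever $\forr(z)\le1/64$. Then $L_2(F)\ge\sqrt N/16$.
\end{proposition}

\begin{theorem}[States that replace quantum communication]\label{thm:main}
Let $\rho$ be a finite-dimensional bipartite state.
\begin{itemize}
\item[(a)] If $\rho$ is distillable, there is a constant $C_\rho$ with $R^\rho(f)\le C_\rho(Q(f)+1)$ for every partial Boolean function $f$. Moreover, $R^\rho(\FORR_N)=O(\log N)$ and $R^\rho(\DISJ_n)=\Theta(\sqrt n)$.
\item[(b)] If $\rho$ is not distillable, then $R^\rho(\FORR_N)=\Omega(N^{1/4})$ with an absolute constant, and $R^\rho(\DISJ_n)\ge n/450$.
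\end{itemize}
In particular, a bound $R^\rho(f)\le2^{o(Q(f))}$ holds uniformly in $f$ if and only if $\rho$ is distillable.
\end{theorem}
\begin{proof}
(a) The general simulation is given in Appendix \ref{app:distill}. The bound $Q(\FORR_N)=O(\log N)$ was shown in Section \ref{sec:basic}, and $Q(\DISJ_n)=O(\sqrt n)$ by \cite{AA}. Disjointness requires $\Omega(\sqrt n)$ communication even with arbitrary prior entanglement \cite{Razb03}.

(b) The bound for disjointness is Corollary \ref{cor:disj}. Given a $c$-bit protocol for $\FORR_N$, take the majority of a constant number of runs on fresh copies of $\rho$. This gives a $\cU$-protocol of cost $c'=O(c)$ with error at most $1/256$. Its function $F$ satisfies the hypothesis of Proposition \ref{prop:forr}. By Corollary \ref{cor:growth}, $C_0(c'+2)^2\ge\sqrt N/16$.
\end{proof}

{\bf Remark.} The constants in (b) are absolute, so the state may depend on the input size. The proof also shows that (\ref{eq:level}) characterizes undistillability: it holds for all tensor powers of $\rho$ if and only if $\rho$ is undistillable.

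\medskip

Now let Alice also have access to a quantum channel $\mathcal N$ towards Bob, with input dimension $d$. We count classical bits in both directions, plus uses of $\mathcal N$. Let $\Phi_d$ be the maximally entangled state on $\C^d\otimes\C^d$, and let $J_{\mathcal N}:=(\mathrm{id}\otimes\mathcal N)(\Phi_d)$ be the Choi state.

\begin{corollary}[Noisy channels]\label{cor:channel}
If $J_{\mathcal N}$ is distillable, every $f$ can be computed at cost $O(Q(f)+1)$. Otherwise $\FORR_N$ costs $\Omega(N^{1/4}/\log(2d))$ and $\DISJ_n$ costs $\Omega(n/\log(2d))$.
\end{corollary}
\begin{proof}
Each use of the channel can distribute one copy of $J_{\mathcal N}$, so the first claim follows from Appendix \ref{app:distill}. For the second, pad a protocol of cost $c$ with dummy uses until it has exactly $c$ of them. Replace each use by a shared copy of $J_{\mathcal N}$, and let Alice project her half and the channel input onto $\Phi_d$. This local trace-non-increasing operation implements exactly $d^{-2}\mathcal N$. The transcript probabilities thus have the form (\ref{eq:protocol}) with $\omega=J_{\mathcal N}^{\otimes c}$ and $Z=d^{2c}$. We obtain a $\cU$-protocol of cost $c(1+2\log_2d)$, and the proof of Theorem \ref{thm:main}(b) applies.
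\end{proof}

Finally, a small amount of pure entanglement does not activate the bound entangled state for this task. Without $\rho$, a trade-off of the following kind was obtained in \cite{AG}.

\begin{corollary}[Ebits vs.\ communication]\label{cor:ebits}
Let $\rho$ be undistillable and $N\ge2^{21}$. A $c$-bit protocol for $\FORR_N$ with error at most $1/256$, using $k$ ebits and any number of copies of $\rho$, satisfies
\[
2^k(c+2)^2\ge\sqrt N/(32C_0).
\]
\end{corollary}
\begin{proof}
Let $D=2^k$. There are separable states $\sigma_\pm$ with $\Phi_D=D\sigma_+-(D-1)\sigma_-$ \cite{VT}. Running the protocol on $\sigma_\pm\otimes\rho^{\otimes m}\in\cU$ gives two $\cU$-protocols of cost $c$. By linearity and Corollary \ref{cor:growth}, $L_2(F)\le2DC_0(c+2)^2$. Now apply Proposition \ref{prop:forr}.
\end{proof}

\section{Conclusion}\label{sec:concl}

A mixed state simulates quantum communication either with constant overhead or with exponential overhead in the worst case, and distillability decides between the two. The same boundary separates square-root from linear cost for disjointness. This differs from secret key and Bell nonlocality, which some bound entangled states do provide. The only property of undistillable states that we needed is the exchange inequality, which expresses the positivity of one $2\times2$ minor of a partially transposed two-qubit operator.

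We have not shown that bound entanglement is useless for every communication problem. It remains open whether some bound entangled state gives a superpolynomial saving over shared randomness for a function tailored to it. We have also not determined the exact exponent for Forrelation, and we made no attempt to optimize the constants.

\appendix

\section{Proof of Proposition \ref{prop:forr}}\label{app:forr}

We follow Wu's stochastic calculus proof \cite{Wu} of the Raz--Tal bound, but stop the coordinates separately in order to obtain a constant gap. Identify functions on the cube with their multilinear extensions.

Let $B''$ be a standard Brownian motion in $\mathbb R^N$ and put $B:=(HB'',B'')$. Stop each coordinate $B_k$ at its own exit time $\theta_k$ from $(-\frac12,\frac12)$, and call the resulting process $\zeta(t)$. By Kolmogorov's inequality, $\Pr[\theta_k\le t]\le4t$. Given $\zeta(1/16)$, choose $z\in\{\pm1\}^{2N}$ with independent coordinates and mean $\zeta(1/16)$. A multilinear function $G$ has no diagonal second derivatives, and distinct coordinates within each half of $B$ are independent. It\^o's formula therefore gives
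\begin{equation}\label{eq:ito}
\E G(z)-G(0)=\sum_{i,j=1}^NH_{ij}\int_0^{1/16}\E\big[\partial_i\partial_{N+j}G(\zeta(t))\,1_{\{t<\theta_i,\ t<\theta_{N+j}\}}\big]\,dt .
\end{equation}

For $G=\forr$ the second derivative equals $H_{ij}/N$. Hence
\[
\E\forr(z)\ge\int_0^{1/16}(1-8t)\,dt=\frac3{64}.
\]
Since $\forr\le1$, it follows that $\Pr[\forr(z)\ge1/32]\ge1/64$. Under the uniform distribution $\forr$ has mean zero and variance $1/N$, so it exceeds $1/64$ with probability at most $4096/N$. As $F(0)$ is the uniform mean of $F$,
\begin{equation}\label{eq:gap}
\E F(z)-F(0)\ge\frac1{64}\cdot\frac{255}{256}-\frac1{256}-\frac{4096}N\ge\frac1{128}.
\end{equation}

For the opposite estimate fix $\zeta\in[-\frac12,\frac12]^{2N}$. Independently for each coordinate $k$, leave it free with probability $1/2$, and otherwise fix it to a random sign of mean $2\zeta_k$. The resulting restriction $F'$ satisfies $\E F'(w)=F(\zeta+w/2)$ for all $w$. Thus $\partial_k\partial_lF(\zeta)=4\E\hat F'_{kl}$ for $k\ne l$. Since $L_2$ counts ordered pairs, $\sum_{i,j}|\partial_i\partial_{N+j}F(\zeta)|\le2L_2(F)$. By (\ref{eq:ito}),
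\[
\E F(z)-F(0)\le\frac{L_2(F)}{8\sqrt N}.
\]
Comparison with (\ref{eq:gap}) proves the proposition.\qed

\section{Distillation with linear communication}\label{app:distill}

Let $\rho$ be distillable. Then some tensor power can be filtered to an entangled two-qubit state \cite{HHH98}. Finitely many copies of that state can be converted, with positive heralded probability, to a pair of fidelity at least $0.99$ with an ebit \cite{HHH97,BDSW}. Repeating this a bounded number of times and twirling produces a Bell-diagonal pair of fidelity at least $0.95$. The numbers of copies and of classical bits used depend only on $\rho$.

Such a pair has entropy less than one bit. The hashing protocol \cite{BDSW} turns $O(k)$ independent pairs of this kind into $k$ ebits, with failure probability at most $1/20$. It communicates $O(1)$ bits per measured pair, as its random choices can be taken from the shared randomness.

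Given $f$, take a quantum protocol with error at most $1/5$ that uses $k=O(Q(f)+1)$ qubits. Distill $k$ ebits, teleport the messages, and announce the output. The total error is at most $1/4$. Both the classical communication and the number of copies of $\rho$ are $O_\rho(k)$.

\begin{thebibliography}{99}\small
\bibitem{CB} R.~Cleve and H.~Buhrman, Substituting quantum entanglement for communication, Phys. Rev. A {\bf 56}, 1201 (1997).
\bibitem{BCMW} H.~Buhrman, R.~Cleve, S.~Massar and R.~de Wolf, Nonlocality and communication complexity, Rev. Mod. Phys. {\bf 82}, 665 (2010).
\bibitem{BCW} H.~Buhrman, R.~Cleve and A.~Wigderson, Quantum vs.\ classical communication and computation, Proc. STOC (1998).
\bibitem{AA} S.~Aaronson and A.~Ambainis, Quantum search of spatial regions, Theory Comput. {\bf 1}, 47 (2005).
\bibitem{Raz} R.~Raz, Exponential separation of quantum and classical communication complexity, Proc. STOC (1999).
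\bibitem{GRT} U.~Girish, R.~Raz and A.~Tal, Quantum versus randomized communication complexity, with efficient players, Proc. ITCS (2021).
\bibitem{HHH98} M.~Horodecki, P.~Horodecki and R.~Horodecki, Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?, Phys. Rev. Lett. {\bf 80}, 5239 (1998).
\bibitem{HHHO} K.~Horodecki, M.~Horodecki, P.~Horodecki and J.~Oppenheim, Secure key from bound entanglement, Phys. Rev. Lett. {\bf 94}, 160502 (2005).
\bibitem{VB} T.~V\'ertesi and N.~Brunner, Disproving the Peres conjecture by showing Bell nonlocality from bound entanglement, Nat. Commun. {\bf 5}, 5297 (2014).
\bibitem{BZPZ} \v C.~Brukner, M.~\.Zukowski, J.-W.~Pan and A.~Zeilinger, Bell's inequalities and quantum communication complexity, Phys. Rev. Lett. {\bf 92}, 127901 (2004).
\bibitem{EB} M.~Epping and \v C.~Brukner, Bound entanglement helps to reduce communication complexity, Phys. Rev. A {\bf 87}, 032305 (2013).
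\bibitem{Mas} Ll.~Masanes, Asymptotic violation of Bell inequalities and distillability, Phys. Rev. Lett. {\bf 97}, 050503 (2006).
\bibitem{Multi1} \emph{All distillable states are multi-copy Bell nonlocal}, arXiv:2612.24527 (2026).
\bibitem{Multi2} \emph{Distillability implies many-copy Bell nonlocality}, arXiv:2612.26335 (2026).
\bibitem{AG} S.~Arunachalam and U.~Girish, Trade-offs between entanglement and communication, Proc. CCC (2023).
\bibitem{Faisal} I.~Faisal, Bound entanglement with negative partial transpose exists in every local dimension at least three, arXiv:2611.34921 (2026).
\bibitem{HZ} M.~Hillery and M.~S.~Zubairy, Entanglement conditions for two-mode states, Phys. Rev. Lett. {\bf 96}, 050503 (2006).
\bibitem{Aar} S.~Aaronson, BQP and the polynomial hierarchy, Proc. STOC (2010).
\bibitem{JRS} R.~Jain, J.~Radhakrishnan and P.~Sen, A lower bound for the bounded round quantum communication complexity of set disjointness, Proc. FOCS (2003).
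\bibitem{LRS} J.~R.~Lee, P.~Raghavendra and D.~Steurer, Lower bounds on the size of semidefinite programming relaxations, Proc. STOC (2015).
\bibitem{Razb92} A.~A.~Razborov, On the distributional complexity of disjointness, Theor. Comput. Sci. {\bf 106}, 385 (1992).
\bibitem{BJKS} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar, An information statistics approach to data stream and communication complexity, J. Comput. Syst. Sci. {\bf 68}, 702 (2004).
\bibitem{RT} R.~Raz and A.~Tal, Oracle separation of BQP and PH, Proc. STOC (2019).
\bibitem{CHLT} E.~Chattopadhyay, P.~Hatami, S.~Lovett and A.~Tal, Pseudorandom generators from the second Fourier level and applications to AC0 with parity gates, Proc. ITCS (2019).
\bibitem{Wu} X.~Wu, A stochastic calculus approach to the oracle separation of BQP and PH, Theory Comput. {\bf 18} (2022).
\bibitem{Razb03} A.~A.~Razborov, Quantum communication complexity of symmetric predicates, Izv. Math. {\bf 67}, 145 (2003).
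\bibitem{VT} G.~Vidal and R.~Tarrach, Robustness of entanglement, Phys. Rev. A {\bf 59}, 141 (1999).
\bibitem{HHH97} M.~Horodecki, P.~Horodecki and R.~Horodecki, Inseparable two spin-$\frac12$ density matrices can be distilled to a singlet form, Phys. Rev. Lett. {\bf 78}, 574 (1997).
\bibitem{BDSW} C.~H.~Bennett, D.~P.~DiVincenzo, J.~A.~Smolin and W.~K.~Wootters, Mixed-state entanglement and quantum error correction, Phys. Rev. A {\bf 54}, 3824 (1996).
\end{thebibliography}

\end{document}
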